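# Atom diode: Exact solutions, sharp limits, and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which velocity windows a two-level "atom diode" with arbitrary laser profiles can cover, given its error and its integrated squared coupling. The limit is approached by a family of diodes whose scattering amplitudes are found in closed form, without an adiabatic approximation. They work down to zero velocity and need only one state-selective mirror. One variant never reflects a ground state atom that arrives in the forward direction. We also bound the effect of profile errors and show that, at fixed peak coupling, the shortest diode with error $\epsilon$ has a length of order $\ln(1/\epsilon)$.

## I. Introduction

Ruschhaupt and Muga [1] introduced the atom diode, an arrangement of lasers that is transparent to a ground state atom arriving from the left and opaque to one arriving from the right. Raizen and coworkers independently proposed one-way barriers for phase space compression [2]. Reference [3] examined a two-level diode made of three Gaussian beams: a pump and two state-selective mirrors. Its velocity window was computed numerically, and the two edges were explained with an adiabatic approximation. Later work includes a quenching laser [4], three-dimensional effects [5], an experimental one-way barrier [6], and numerically optimized asymmetric scatterers [7]. In these studies the working range is computed, estimated, or measured for chosen profiles. We know of no exactly solved broadband diode, and of no sharp limit that applies to all profiles. This paper provides both.

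Several of the tools are classical. Adding bound states to a potential goes back to Refs. [8,9], and its multichannel use is reviewed in Ref. [10]. We also use rational Chebyshev functions [11] and trace formulas [12,13]. Completing a polynomial response to a unitary matrix, and minimizing a pulse energy with a trace formula, are ideas from magnetic resonance [14,15]. For related bounds on tunneling and on attenuation bandwidth see Refs. [16,17]. What is new is the construction of diodes with these tools and the resulting optimal limits.

As in Ref. [3], the motion is one-dimensional, decay is neglected, and the Hamiltonian in the basis of ground state $|1\rangle$ and excited state $|2\rangle$ is

$$
H=\frac{\hat p_x^2}{2m}+\frac{\hbar}{2}\begin{pmatrix}W_1(x)&\Omega(x)\\ \Omega(x)&W_2(x)\end{pmatrix}. \tag{1}
$$

The Rabi frequency $\Omega$ and the light shifts $W_{1,2}$ may be any real integrable functions, of either sign. With $k=mv/\hbar$, the stationary equation is

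$$
-\psi''+V\psi=k^2\psi,\qquad V=\frac{m}{\hbar}\begin{pmatrix}W_1&\Omega\\ \Omega&W_2\end{pmatrix}. \tag{2}
$$

We write $R^{l/r}_{\beta\alpha}$ and $T^{l/r}_{\beta\alpha}$ for the reflection and transmission amplitudes from channel $\alpha$ to channel $\beta$, for left or right incidence. They form the unitary matrix

$$
S=\begin{pmatrix}R^l&T^r\\T^l&R^r\end{pmatrix}.
$$

The symbol $\|\cdot\|$ denotes the operator norm. The error of the diode is

$$
F(v)=2\left(1-|T^l_{21}|^2\right)+2\left(1-|R^r_{11}|^2\right). \tag{3}
$$

By flux conservation, $F/2$ is the sum of the six unwanted probabilities for ground state incidence. A device is *diodic* in the window $(v_{\min},v_{\max})$ if $F<\epsilon$ throughout it. This is exactly the criterion of Ref. [3]. We put $K=mv_{\max}/\hbar$.

Section II states the limits and proves that they cannot be passed. Section III presents the solvable diodes, which are derived in Sec. IV. Section V treats stability and devices of finite length. A summary and two technical appendices follow.

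## II. Limits of the "diodic" behaviour

We measure the strength of a device by

$$
J=\int\left(W_1^2+W_2^2+2\Omega^2\right)dx=\frac{\hbar^2}{m^2}\int \operatorname{tr}V^2\,dx. \tag{4}
$$

**Result 1.** *Let $0\le v_{\min}<v_{\max}$, $0<\epsilon<2$, and*

$$
J_*=\frac{8m}{3\pi\hbar}\left(v_{\max}^3-v_{\min}^3\right)\ln\frac{2}{\epsilon}. \tag{5}
$$

*Every device that is diodic in this window has $J>J_*$. Conversely, there are diodic devices with smooth, rapidly decaying profiles and $J$ arbitrarily close to $J_*$.*

For comparison, the Gaussian diode of Ref. [3], with mirror peaks of $10^8$/s and widths of $15\,\mu$m, has $J\approx5.3\times10^{11}\,\mathrm{m/s^2}$. For neon it works up to about its barrier top, $0.56$ m/s. With $\epsilon=0.01$, Eq. (5) gives $J_*\approx2.5\times10^{8}\,\mathrm{m/s^2}$ for the whole window $(0,0.56\ \mathrm{m/s})$.

To prove the first half of Result 1 we use the matrix trace formula of Laptev and Weidl (Ref. [13], Sec. 1). For a smooth, compactly supported Hermitian $V$ with bound states at $k^2=-\kappa_j^2$, counted with multiplicity,

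$$
\int \operatorname{tr}V^2dx=\frac{8}{\pi}\int_0^\infty k^2\ln\frac{1}{|\det T^r|^2}\,dk+\frac{16}{3}\sum_j\kappa_j^3. \tag{6}
$$

The integrand on the right is nonnegative, since $\|T^r\|\le1$. Any integrable $V$ with finite $J$ is a limit of such potentials in both $L^1$ and $L^2$. The amplitudes then converge for each $k>0$. By Fatou's lemma, the left side of Eq. (6) is therefore always at least the first term on the right.

In the window, $|T^r_{11}|^2+|T^r_{21}|^2\le F/2<\epsilon/2$. The other column of $T^r$ has norm at most one, so $|\det T^r|^2<\epsilon/2$. Integrating over the window gives $J>J_*$. The argument holds for any number of levels and for complex Hermitian couplings, so it also covers the three-level diode of Ref. [1].

The second limit concerns the size of the device when its peak coupling is restricted.

**Result 2.** *Let $K<k_0$ and $0<\epsilon\le1$. Consider devices with $\|V(x)\|\le k_0^2$ that vanish outside an interval of length $L$. If such a device is diodic in a window ending at $v_{\max}$, then*

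$$
L\ge\frac{1}{2k_0}\ln\frac{2K^2}{\epsilon k_0^2}. \tag{7}
$$

*There is such a device, diodic in the whole window $(0,v_{\max})$, with*

$$
L\le\frac{\ln(64/\epsilon)}{2\sqrt{k_0^2-K^2}}+\frac{16}{k_0}\ln\frac{250}{\epsilon}. \tag{8}
$$

The minimal length is thus of order $\ln(1/\epsilon)$. The constants in Result 2 are not claimed to be optimal.

To prove Eq. (7), let the device occupy $[0,L]$, and let $\psi$ describe ground state incidence from the right with $k<K$. The function $E=k_0^2|\psi|^2+|\psi'|^2$ satisfies

$$
E'=2\operatorname{Re}\psi'^\dagger(k_0^2-k^2+V)\psi\le4k_0^2|\psi||\psi'|\le2k_0E .
$$

At the ends, $E(0)\le(k_0^2+k^2)F/2\le k_0^2F$ and $E(L)\ge2k^2$. Hence $F\ge2(k/k_0)^2e^{-2k_0L}$, and $k\to K$ gives Eq. (7).

The existence statements are proved in Secs. III and V.

## III. Exactly solvable variants of the atom diode

We start from a mirror for the excited state, $V_0=\operatorname{diag}(0,w)$. The real profile $w$ must be bounded, decay faster than any power, and have no bound state. Repulsive Gaussian or rectangular barriers are allowed, and so is $w=0$. We denote the amplitudes of $w$ by $t,r^l,r^r$, and put $\tau=|t|^2$.

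Choose distinct numbers $\kappa_1,\dots,\kappa_N>0$, and let

$$
\gamma_j=\operatorname{arsinh}(\kappa_j/K),\qquad \Gamma=\sum_j\gamma_j .
$$

Define two real monic polynomials of degree $N$,

$$
d(s)=\prod_j(s-\kappa_j),\qquad
p(s)=\frac{1}{2\cosh\Gamma}\sum_\pm\prod_j\left(s\cosh\gamma_j\pm\sqrt{s^2+K^2}\,\sinh\gamma_j\right). \tag{9}
$$

We shall see that there is a real polynomial $q$, of degree less than $N$, with

$$
q(s)q(-s)=d(s)d(-s)-p(s)p(-s). \tag{10}
$$

Let $g_j$ solve $g_j''=(w+\kappa_j^2)g_j$ and decay at $-\infty$. Since $w$ has no bound state, we can normalize it by $e^{-\kappa_jx}g_j\to1$ at $+\infty$. For arbitrary real shifts $x_j$, set

$$
b_j=\begin{pmatrix}b_{1j}\\b_{2j}\end{pmatrix}=\frac{e^{-\kappa_jx_j}}{d'(\kappa_j)}\begin{pmatrix}p(\kappa_j)\\ q(\kappa_j)\end{pmatrix},\qquad
\phi_j(x)=\begin{pmatrix}b_{1j}\,e^{\kappa_jx}\\ b_{2j}\,g_j(x)\end{pmatrix}. \tag{11}
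$$

Let $\Phi$ be the $2\times N$ matrix with columns $\phi_j$. The laser profiles are given by the real symmetric matrix

$$
V=V_0-2\left(\Phi G^{-1}\Phi^T\right)',\qquad G(x)=1+\int_{-\infty}^x\Phi^T\Phi\,dy. \tag{12}
$$

**Result 3.** *The potential (12) decays faster than any power. For all $k>0$ its amplitudes are*

$$
\begin{aligned}
T^l&=U\operatorname{diag}(1,t),& R^l&=\operatorname{diag}(0,r^l),\\
T^r&=\operatorname{diag}(1,t)\,U^T,& R^r&=U\operatorname{diag}(0,r^r)\,U^T,
\end{aligned} \tag{13}
$$

*where $U(k)$ is unitary and depends neither on $w$ nor on the shifts $x_j$. For $0<k\le K$,*

$$
P:=|U_{11}|^2=\frac{\cos^2\theta}{\cosh^2\Gamma},\qquad
\theta=\sum_j\arctan\left(\frac{\sqrt{K^2-k^2}}{k}\tanh\gamma_j\right). \tag{14}
$$

*The strength is given by*

$$
\int\operatorname{tr}V^2dx=\int w^2dx+\frac{16}{3}\sum_j\kappa_j^3. \tag{15}
$$

We call this device variant "2", after the state on which its mirror acts. It has $R^l_{11}=R^l_{21}=0$, so a ground state atom from the left is transmitted with certainty at every velocity. Reversing $x$ and exchanging the two levels gives variant "1". That variant blocks ground state atoms from the right exactly as well as the bare mirror, and never reflects them in the excited state.

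Since $|U_{12}|^2=|U_{21}|^2=1-P$, the errors are

$$
F^{(1)}=2\tau+2P,\qquad
F^{(2)}=2P+2\left[1-(1-\tau)(1-P)^2\right]\le2\tau+6P. \tag{16}
$$

The bound $P\le\operatorname{sech}^2\Gamma$ holds down to $v=0$, and $\Gamma$ can be made as large as desired. With the Gaussian pump of Ref. [3], removing either mirror spoils the diode. Here either mirror alone is enough.

For $w=0$ we call the device a *converter*. It reflects nothing and exchanges the two internal states with probability $1-P$. The simplest one has $N=1$, $p=s$, $q=\kappa_1$, and, up to a translation,

$$
W_1=W_2=\Omega=-\frac{\hbar\kappa_1^2}{m}\operatorname{sech}^2\kappa_1x,\qquad P=\frac{k^2}{k^2+\kappa_1^2}.
$$

For general $N$ we shall use

$$
\kappa_j=\kappa\,\frac{N+j}{2N},\qquad\text{so that}\qquad \Gamma\ge N\operatorname{arsinh}\frac{\kappa}{2K}. \tag{17}
$$

As $\kappa\to0$, any prescribed $\Gamma$ is reached with $N=O(1/\kappa)$, and then $\sum_j\kappa_j^3=O(\kappa^2)$. Many weakly bound states thus give an accurate conversion while adding arbitrarily little to $J$.

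We can now finish the proof of Result 1, using two known facts about scalar potentials.

(a) Every Schwartz function $r$ with $r(-k)=r(k)^*$ and $\sup|r|<1$ is the reflection amplitude of a real Schwartz potential $w$ without bound states. This follows from Zhou's bijectivity theorem for the Zakharov–Shabat system [18] through the Miura map; see Sec. 1 and Corollary 1.2 of Ref. [19].

(b) Such a potential satisfies the scalar trace formula [12],

$$
\int w^2dx=\frac8\pi\int_0^\infty k^2\ln\frac1\tau\,dk,\qquad \tau=1-|r|^2 .
$$

Take $\tau_0$ slightly below $\epsilon/2$. Choose a smooth even $r$ with $0\le r\le\sqrt{1-\tau_0}$, which equals its upper bound when $\hbar|k|/m$ is in the window and vanishes outside a small neighbourhood of that set. By (a) and (b), we obtain a mirror with $\tau=\tau_0$ in the window and strength arbitrarily close to $J_*$.

Next choose $\Gamma$ so large that $2\tau_0+6\operatorname{sech}^2\Gamma<\epsilon$. By Eq. (16), both variants are diodic. Finally, take $\kappa$ small in Eq. (17). By Eq. (15), $J$ is then arbitrarily close to $J_*$. This proves Result 1, given Result 3.

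## IV. Derivation of the exact solutions

**The polynomials.** Put $s=-ik$. For $0<k\le K$, the $j$th factor in the definition of $p$ is $-i\sqrt{k^2+\kappa_j^2}\,e^{\pm i\theta_j}$, where $\theta_j$ is the $j$th term of $\theta$. Therefore

$$
|p/d|^2=\cos^2\theta/\cosh^2\Gamma. \tag{18}
$$

For $k>K$ the factors are $-i\sqrt{k^2+\kappa_j^2}\,e^{\pm\vartheta_j}$, with $\tanh\vartheta_j=\sqrt{1-K^2/k^2}\,\tanh\gamma_j$. Since $\vartheta_j<\gamma_j$, we get $|p/d|=\cosh(\sum_j\vartheta_j)/\cosh\Gamma<1$.

The right side of Eq. (10) is thus a real even polynomial, of degree at most $2N-2$, which is positive on the imaginary axis. Its roots in the left half plane and a real constant factor define $q$.

At $s=\kappa_j$, one product in the definition of $p$ vanishes and the other is positive. Hence $b_j\neq0$.

**The wave functions.** Let $\Lambda=\operatorname{diag}(\kappa_j)$, $Y=\Phi G^{-1}$, and $D=Y\Phi^T$, so that $V=V_0-2D'$. From $\Phi''=V_0\Phi+\Phi\Lambda^2$ we obtain

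$$
\Phi^T\Phi'-\Phi'^T\Phi=G\Lambda^2-\Lambda^2G, \tag{19}
$$

because both sides have the same derivative and vanish at $-\infty$. Differentiating $YG=\Phi$ twice gives

$$
Y''G+2D'\Phi+Y(\Phi^T\Phi'-\Phi'^T\Phi)=V_0\Phi+\Phi\Lambda^2 .
$$

By Eq. (19), this reduces to $Y''=VY+Y\Lambda^2$.

Let $\psi_0$ solve Eq. (2) with the potential $V_0$, and define

$$
\psi=\psi_0-YI,\qquad I(x)=\int_{-\infty}^x\Phi^T\psi_0\,dy. \tag{20}
$$

The argument used for Eq. (19) also gives $\Phi'^T\psi_0-\Phi^T\psi_0'=(\Lambda^2+k^2)I$. Consequently,

$$
\psi''=\psi_0''-2D'\psi_0-Y''I+Y(\Phi'^T\psi_0-\Phi^T\psi_0')=(V-k^2)\psi .
$$

Thus $\psi$ is an exact solution for the potential (12).

**The asymptotic forms.** For $x\to-\infty$, both $V-V_0$ and $\psi-\psi_0$ vanish exponentially.

For $x\to+\infty$, write $\Phi=\mathcal B(x)e^{\Lambda x}$. The bounded functions $h_j=e^{-\kappa_jx}g_j$ obey

$$
h_j'(x)=\int_{-\infty}^xe^{-2\kappa_j(x-y)}w(y)h_j(y)\,dy .
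$$

Hence $\mathcal B'$ decays faster than any power, and $\mathcal B\to B=(b_1,\dots,b_N)$. Similarly, $G=e^{\Lambda x}\mathcal A(x)e^{\Lambda x}$, where

$$
\mathcal A(x)=e^{-2\Lambda x}+\int_0^\infty e^{-\Lambda y}\mathcal B^T(x-y)\mathcal B(x-y)e^{-\Lambda y}dy
$$

has a rapidly decaying derivative and tends to the matrix

$$
A_{ij}=\frac{b_i\cdot b_j}{\kappa_i+\kappa_j}.
$$

This is the Gram matrix of the independent functions $b_je^{\kappa_jx}$ on $x<0$, so it is invertible. Since $D=\mathcal B\mathcal A^{-1}\mathcal B^T$, the potential decays as claimed.

If $\psi_0\sim\alpha e^{ikx}+\beta e^{-ikx}$ at $+\infty$, Eq. (20) now gives

$$
\psi\sim U\alpha\,e^{ikx}+U^*\beta\,e^{-ikx},\qquad U=1+BA^{-1}(s-\Lambda)^{-1}B^T, \tag{21}
$$

where $s=-ik$ and the star denotes complex conjugation.

The matrix $U$ does not involve $w$. It is unchanged when the columns of $B$ are rescaled, so it does not involve the $x_j$ either. For $w=0$ it is the transmission matrix of a reflectionless potential, and hence it is unitary. Applying Eq. (21) to the scattering states of $V_0$, with $(U^*)^{-1}=U^T$, proves Eq. (13).

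**The conversion probability.** We may take $x_j=0$. By Eq. (11), the row vector $u=(p,q)/d$ has the expansion

$$
u(s)=(1,0)+\sum_j\frac{b_j^T}{s-\kappa_j}.
$$

Equation (10) says that $u(s)u(-s)^T=1$. The residue of this product at $s=\kappa_j$ must vanish, which gives $b_{1j}=\sum_iA_{ij}$. The first row of $BA^{-1}$ is therefore $(1,\dots,1)$, and the first row of $U$ is $u$. Equation (14) follows from Eq. (18).

Equation (15) is verified in Appendix A. This completes the proof of Result 3.

## V. Stability and devices of finite length

Changing the $N$ shifts $x_j$ deforms the profiles but leaves every amplitude unchanged. We now consider arbitrary errors in the converter, including the removal of its tails.

**Bounds for the converter.** For $w=0$ we have $\Phi'=\Phi\Lambda$ and

$$
\Phi^T\Phi=(\Lambda+ik)G+G(\Lambda-ik)-2\Lambda .
$$

The solution (20) with $\psi_0=e^{ikx}$ is the matrix $f=e^{ikx}[1-Y(\Lambda+ik)^{-1}\Phi^T]$. Inserting these relations into $D'$ and $ff^\dagger$ gives, for the converter potential $V_c$,

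$$
V_c=-4Y\Lambda Y^T,\qquad ff^\dagger=1-2Y\Lambda(\Lambda^2+k^2)^{-1}Y^T. \tag{22}
$$

Thus $\|f\|\le1$. Moreover, $ff^\dagger\ge0$ at $k\to0$ gives $2Y\Lambda^{-1}Y^T\le1$. Hence, with $\kappa=\max_j\kappa_j$,

$$
-2\kappa^2\le V_c(x)\le0 . \tag{23}
$$

Both bounds are independent of $N$.

**Errors in the converter.** Replace $V_c$ by $V_c+\delta V$, and let $\eta$ be the norm of the resulting change of its $S$ matrix. We use invariant imbedding [20] and switch on $\delta V$ only for $x<y$. Then

$$
\frac{dS}{dy}=\frac{1}{2ik}\Psi^T(y)\,\delta V(y)\,\Psi(y),
$$

where the four columns of $\Psi$ are the scattering states of this intermediate potential. For a unit incoming vector, the state in $x\ge y$ is $f\alpha+f^*\beta$. Unitarity gives $|\alpha|,|\beta|\le1$, so $\|\Psi(y)\|\le2$. Therefore

$$
\eta\le\frac2k\int\|\delta V\|\,dx. \tag{24}
$$

**Errors in the diode.** Place the imperfect converter to the right of a compactly supported mirror, without overlap. With the ideal converter matrix, the composition of the two scatterers would give exactly Eq. (13).

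Take a unit incoming vector. In the ideal composition, the waves incident on the converter have total norm at most $\sqrt2$. In the actual one, let $\xi=(\xi_1,\xi_2)$ be the error of the converter matrix applied to its incident waves, with $\xi_1$ leaving to the left. The mirror returns at most $|\xi_1|$, so $|\xi|\le\eta(\sqrt2+|\xi|)$.

The mirror and the ideal converter carry $\xi_1$ to the two outputs without changing its norm. The total output therefore changes by at most

$$
|\xi_1|+|\xi_2|\le\frac{2\eta}{1-\eta}\le4\eta\qquad(\eta\le1/2).
$$

For $\eta>1/2$ the bound $4\eta$ is trivial. Since $\sqrt{F/2}$ is the Euclidean norm of six entries taken from two columns of $S$,

$$
\sqrt F\le\sqrt{F^{(i)}}+8\eta . \tag{25}
$$

This holds for variant $i=2$ and, by reflection, for $i=1$. Equations (24) and (25) are nonperturbative, and their constants do not depend on $N$ or on the length.

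**Finite length.** Equation (24) gives no control as $k\to0$, but the tails can be removed in a way that does. Appendix B shows that, for the choice (17) and any $0<\mu\le1/4$, there is a converter $\tilde V$ of finite length $L_c$ with

$$
\|\tilde V\|\le2\kappa^2,\qquad L_c=\frac{7N+2\ln(1/\mu)+2}{\kappa},\qquad \eta\le12\mu\quad\text{for all }k>0. \tag{26}
$$

To prove Eq. (8), use variant "1" with

$$
\kappa=k_0/\sqrt2,\qquad N=\lceil\log_2(64/\epsilon)\rceil,\qquad \mu=\sqrt\epsilon/200 .
$$

Since $\operatorname{arsinh}(1/\sqrt8)=\frac12\ln2$, Eqs. (14) and (17) give $P\le4\cdot2^{-N}\le\epsilon/16$.

For the mirror, take a rectangular barrier of height $k_0^2$ whose length $\ell$ is the first term of Eq. (8). For $k\le K$, the rectangular barrier formula gives

$$
\tau\le\operatorname{sech}^2\left(\ell\sqrt{k_0^2-K^2}\right)\le\epsilon/16 .
$$

Hence $F^{(1)}\le\epsilon/4$ and $8\eta<\sqrt\epsilon/2$, so $F<\epsilon$ for all $0<k\le K$. Finally,

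$$
k_0L_c\le\sqrt2\,\left[61.6+11.1\ln(1/\epsilon)\right]\le16\ln(250/\epsilon).
$$

This completes the proof of Result 2.

**Purely repulsive devices.** The converter is attractive. In a finite device with $\epsilon<1$, some attraction is necessary to reach $v_{\min}=0$.

Indeed, let $V\ge0$ be supported in $[0,L]$. For ground state incidence from the left, put $z^2=L\int_0^L|\psi'|^2dx$. Then $|\psi|\le1+z$ on $[0,L]$, and integration by parts gives

$$
z^2\le(kL)^2(1+z)^2+2kL .
$$

As $k\to0$, it follows that $|\psi(L)-\psi(0)|\le z\to0$. Thus $|T^l_{21}|-|R^l_{21}|\to0$, and $\liminf F\ge1$.

For $v_{\min}>0$, attraction can be avoided. Add the state-independent constant $2\kappa^2$ to $\tilde V$ on the interval that it occupies. The result lies between $0$ and $4\kappa^2$, and the converter now acts at $k'=\sqrt{k^2-2\kappa^2}$.

At each edge, the flux-normalized amplitudes for $k$ and $k'$ are related by a matrix that tends to the identity as $\kappa\to0$, uniformly in the window. Because $S$ is unitary, the additional error also tends to zero, apart from irrelevant state-independent phases. At fixed accuracy, $L_c=O(\kappa^{-2})$, so the strength of this converter is $O(\kappa^2)$.

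Combine it with a rectangular mirror of height $4K^2/3$ and length slightly above $\sqrt3\ln(8/\epsilon)/(2K)$. Then $2\tau<\epsilon$ on the closed window. By Eq. (25), we obtain diodes with $V\ge0$ and $J$ arbitrarily close to

$$
\frac{8m}{3\sqrt3\,\hbar}\,v_{\max}^3\ln\frac8\epsilon . \tag{27}
$$

As $\epsilon\to0$ and $v_{\min}/v_{\max}\to0$, the ratio of this value to $J_*$ tends to $\pi/\sqrt3\approx1.8$.

## VI. Summary

We have found the exact boundary, Eq. (5), between possible and impossible combinations of velocity window, error, and strength for a coherent two-level atom diode. It is approached by solvable devices, obtained by adding weakly bound states to a single state-selective mirror. Their state conversion has no lower velocity limit, and one variant has no forward reflection at any velocity. Profile errors are controlled by Eqs. (24) and (25). At fixed peak coupling the minimal length is of order $\ln(1/\epsilon)$; its sharp constant remains open.

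These statements concern the model (1), without decay. In our construction, approaching $J_*$ requires a long converter and a mirror shaped on the scale of the de Broglie wavelength, which favours very slow atoms. The exact amplitudes (13) hold equally for a smooth Gaussian mirror.

## Appendix A

To prove Eq. (15), define

$$
D_1=\Phi'G^{-1}\Phi^T,\qquad D_2=\Phi'G^{-1}\Phi'^T,\qquad D_3=\Phi\Lambda^2G^{-1}\Phi^T,
$$

and $a=\operatorname{tr}\Phi\Lambda^2G^{-1}\Phi'^T$. Differentiation gives, with Eq. (19) used in the last line,

$$
\begin{aligned}
D'&=D_1+D_1^T-D^2,\\
D_1'&=V_0D+D_2+D_3-D_1D,\\
\operatorname{tr}D_2'&=2a+\operatorname{tr}\left(2V_0D_1-D_1D_1^T\right),\\
\operatorname{tr}D_3'&=2a+\operatorname{tr}\left(D_1^2-D_2D-D_3D\right).
\end{aligned}
$$

It follows that

$$
\begin{aligned}
\operatorname{tr}V_0D'&=\operatorname{tr}\left(D_2'-D_3'+D_1^2+D_1D_1^T-D_1'D-D_1D^2\right),\\
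\operatorname{tr}D'^2&=\operatorname{tr}\left(2D_1^2+2D_1D_1^T-4D_1D^2+D^4\right).
\end{aligned}
$$

Subtracting, we obtain a total derivative,

$$
\operatorname{tr}(V^2-V_0^2)=4\operatorname{tr}(D'^2-V_0D')=4\frac{d}{dx}\operatorname{tr}\left(D_1D-\tfrac13D^3-D_2+D_3\right).
$$

The last trace vanishes at $-\infty$. At $+\infty$ we use $B^TB=\Lambda A+A\Lambda$. Put

$$
\sigma=\operatorname{tr}\Lambda^3,\qquad c=\operatorname{tr}\Lambda^2A^{-1}\Lambda A=\operatorname{tr}\Lambda A^{-1}\Lambda^2A,
$$

where the two forms of $c$ agree by transposition. Then

$$
\operatorname{tr}D_1D\to\sigma+3c,\quad \operatorname{tr}D^3\to2\sigma+6c,\quad \operatorname{tr}D_2\to2c,\quad \operatorname{tr}D_3\to\sigma+c .
$$

The trace tends to $4\sigma/3$, which gives Eq. (15).

## Appendix B

Here we prove Eq. (26).

**Size of the tails.** Let $c_j$ be the columns of $BA^{-1}$. By Eq. (21), the residue of $U$ at $s=\kappa_j$ is $c_jb_j^T$. The matrix $U\prod_i(s-\kappa_i)/(s+\kappa_i)$ is bounded and analytic for $\operatorname{Re}s\ge0$, and unitary on the imaginary axis. By the maximum principle its norm is at most one. For the choice (17), this gives

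$$
|b_j||c_j|\le2\kappa_j\prod_{i\ne j}\frac{\kappa_i+\kappa_j}{|\kappa_i-\kappa_j|}
\le\frac{2\kappa(4N)^{N-1}}{(j-1)!\,(N-j)!}\le2\kappa\,8^{N-1}e^N .
$$

Changing $x_j$ multiplies the nonzero vectors $b_j$ and $c_j$ by reciprocal factors. We fix the shifts by $|b_j|=|c_j|$.

For $w=0$,

$$
Y=Be^{\Lambda x}G^{-1}=BA^{-1}e^{-\Lambda x}(1-G^{-1}),\qquad 0\le G^{-1}\le1 .
$$

Use the first form for $x\le0$ and the second for $x\ge0$. Since $2\kappa_j>\kappa$, Eq. (22) yields

$$
\|V_c(x)\|\le\kappa^2N(8e)^Ne^{-\kappa|x|}\le\mu\kappa^2e^{-\kappa(|x|-X)},\qquad \kappa X=\tfrac72N+\ln\frac1\mu .
$$

**Removal of the tails.** On each tail $|x|\ge X$ we write $V_c=Z'+Z^2$, by solving

$$
Z(x)=\int_{\pm\infty}^x(V_c-Z^2)\,dy .
$$

For $\mu\le1/4$, the right side maps the set of real symmetric $Z$ with $\|Z\|\le2\mu\kappa e^{-\kappa(|x|-X)}$ into itself. In the corresponding weighted norm it is a contraction with constant $2\mu$. A solution therefore exists, and $\int\|Z\|dx\le2\mu$ on each tail.

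Let $\chi$ decrease linearly from $1$ at $|x|=X$ to $0$ at $|x|=X+1/\kappa$, and vanish beyond. Define $\tilde V=V_c$ for $|x|<X$, and

$$
\tilde V=(\chi Z)'+(\chi Z)^2=\chi V_c+\chi'Z+(\chi^2-\chi)Z^2
$$

on the tails. There $\|\tilde V\|\le(3\mu+\mu^2)\kappa^2\le\kappa^2$. Together with Eq. (23), this gives the first two statements in Eq. (26).

**Change of the scattering matrix.** On the tails of $V_c$, introduce local amplitudes by

$$
\psi=\alpha e^{ikx}+\beta e^{-ikx},\qquad \psi'-Z\psi=ik\left(\alpha e^{ikx}-\beta e^{-ikx}\right).
$$

They tend to the usual amplitudes at infinity and satisfy

$$
\alpha'=e^{-2ikx}Z\beta,\qquad \beta'=e^{2ikx}Z\alpha .
$$

No factor $1/k$ appears. The transfer matrix of each tail therefore differs from the identity by at most $e^{2\mu}-1$, for every $k$.

Because $Z$ is symmetric, the flux is proportional to $|\alpha|^2-|\beta|^2$. The incoming and outgoing local amplitudes at $\pm X$ are thus related by a unitary matrix $S_X$.

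For a unit incoming vector, the asymptotic incoming and outgoing amplitudes have total norm $\sqrt2$. They differ from those at $\pm X$ by at most $\sqrt2(e^{2\mu}-1)$ in total norm. Adding the incoming and outgoing differences gives

$$
\|S-S_X\|\le2(e^{2\mu}-1).
$$

The same estimate applies to $\tilde V$, with $\chi Z$ in place of $Z$. The matrix $S_X$ is the same for both potentials, since $\chi(\pm X)=1$. Hence $\eta\le4(e^{2\mu}-1)\le12\mu$ for all $k>0$.

## References

1. A. Ruschhaupt and J. G. Muga, Phys. Rev. A **70**, 061604(R) (2004).
2. M. G. Raizen, A. M. Dudarev, Q. Niu, and N. J. Fisch, Phys. Rev. Lett. **94**, 053003 (2005).
3. A. Ruschhaupt and J. G. Muga, *Atom diode: Variants, stability, limits, and adiabatic interpretation*, arXiv:quant-ph/0505189.
4. A. Ruschhaupt, J. G. Muga, and M. G. Raizen, arXiv:quant-ph/0601213.
5. A. Ruschhaupt and J. G. Muga, arXiv:0704.0606.
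6. J. J. Thorn, E. A. Schoene, T. Li, and D. A. Steck, Phys. Rev. Lett. **100**, 240407 (2008).
7. A. Ruschhaupt, A. Kiely, M. A. Simón, and J. G. Muga, arXiv:2008.01702.
8. I. Kay and H. E. Moses, J. Appl. Phys. **27**, 1503 (1956).
9. M. Wadati and T. Kamijo, Prog. Theor. Phys. **52**, 397 (1974).
10. V. M. Chabanov, B. N. Zakhariev, and I. V. Amirkhanov, arXiv:quant-ph/0103165; D. Baye, J.-M. Sparenberg, A. M. Pupasov-Maksimov, and B. F. Samsonov, arXiv:1401.0439.
11. P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, New York, 1995).
12. V. E. Zakharov and L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971).
13. A. Laptev and T. Weidl, Acta Math. **184**, 87 (2000), arXiv:math-ph/9903007.
14. J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991).
15. C. L. Epstein, J. Magn. Reson. **167**, 185 (2004).
16. M. Visser, Phys. Rev. A **59**, 427 (1999).
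17. N. Han, R. Zhao, S. Yang, M. Li, H. Chen, and Y. Yang, arXiv:2608.10427.
18. X. Zhou, Commun. Pure Appl. Math. **51**, 697 (1998).
19. C. Frayer, R. O. Hryniv, Ya. V. Mykytyuk, and P. A. Perry, arXiv:0910.0636.
20. Y. B. Band and I. Tuvi, J. Chem. Phys. **100**, 8869 (1994).
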